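\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,bm,cite}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bom}{\bm{\omega}}
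\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Uad}{\mathcal{U}_{\mathrm{ad}}}

\begin{document}

\title{A short proof of the optimality conditions for boundary control of a simplified Ericksen--Leslie system in $2D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Cavaterra, Rocca and Wu on Dirichlet boundary control of the two-dimensional simplified Ericksen--Leslie system with Ginzburg--Landau potential. Optimal controls exist, the state is a Fr\'echet differentiable function of the control, and optimal controls satisfy a variational inequality written in terms of adjoint states. The proof rests on one energy estimate and one elementary lemma on evolution equations, which serves for uniqueness, regularity, the linearized system and the adjoint system. It applies to the larger class of controls $H^{3/2,3/4}$ and needs no boundary compatibility condition on the terminal target for the director. We also correct a regularity statement for the state.
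\medskip

\noindent\textbf{Keywords}: Dirichlet boundary control, adjoint states, Ericksen--Leslie system, inverse function theorem.\\
\textbf{AMS Subject Classification}: 49K20, 49J20, 35Q35, 76A15.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^2$ be a smooth bounded domain, $\Gamma=\p\Omega$ and $0<T<\infty$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. This paper concerns the following model of a nematic liquid crystal flow:
\begin{align}
&\p_t\bv+\bv\cdot\nabla\bv-\Delta\bv+\nabla P=-\nabla\cdot(\nabla\bd\odot\nabla\bd),\quad \nabla\cdot\bv=0 &&\text{in }Q,\label{s1}\\
&\p_t\bd+\bv\cdot\nabla\bd=\Delta\bd-\bff(\bd) &&\text{in }Q,\label{s2}\\
&\bv=\bo,\quad \bd=\bh &&\text{on }\Sigma,\label{s3}\\
&\bv(0)=\bv_0,\quad \bd(0)=\bd_0 &&\text{in }\Omega.\label{s4}
\end{align}
The unknowns are the velocity $\bv$, the pressure $P$ and the director $\bd$, which takes values in $\mathbb{R}^2$ or $\mathbb{R}^3$. Gradients of vector fields are Jacobian matrices, $\nabla\bd\odot\nabla\bphi=(\nabla\bd)^\tr\nabla\bphi$, and $\bff(\bd)=(|\bd|^2-1)\bd$. As in \cite{CRW}, the physical constants are normalized to one.

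The model goes back to Lin \cite{Lin}, and Lin and Liu \cite{LL} analyzed it for boundary data independent of time. Time-dependent data were treated by means of lifting functions in \cite{B,CGR,GW}. Cavaterra, Rocca and Wu \cite{CRW} then took $\bh$ as a control. Later work deals with boundary control under the constraint $|\bd|=1$, again through strong solutions \cite{LWZZ}, with distributed control \cite{Liu}, with the Landau--de Gennes model \cite{SW}, and with controllability \cite{RT}.

We keep the hypotheses of \cite{CRW} on the weights and the targets ($\bH$ is the usual space of solenoidal $L^2$ fields):
\begin{itemize}
\item[(A1)] The numbers $\beta_1,\dots,\beta_4,\gamma$ are nonnegative and not all zero.
\item[(A2)] $\bv_Q\in L^2(0,T;\bH)$, $\bd_Q\in\bL^2(Q)$, $\bv_\Omega\in\bH$ and $\bd_\Omega\in\bL^2(\Omega)$.
\end{itemize}
The control problem is the following.
\begin{itemize}
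\item[(\textbf{CP})] \emph{Among the controls $\bh$ in an admissible set $\Uad$, find one that minimizes}
\begin{align*}
\cJ((\bv,\bd),\bh)={}&\frac{\beta_1}{2}\|\bv-\bv_Q\|_{\bL^2(Q)}^2+\frac{\beta_2}{2}\|\bd-\bd_Q\|_{\bL^2(Q)}^2+\frac{\beta_3}{2}\|\bv(T)-\bv_\Omega\|_{\bL^2(\Omega)}^2\\
&+\frac{\beta_4}{2}\|\bd(T)-\bd_\Omega\|_{\bL^2(\Omega)}^2+\frac{\gamma}{2}\|\bh\|_{\bL^2(\Sigma)}^2,
\end{align*}
\emph{where $(\bv,\bd)$ solves \eqref{s1}--\eqref{s4}.}
\end{itemize}
In \cite{CRW} the controls belong to
\[
\cU=\big\{\bh\in L^2(0,T;\bH^{\frac52}(\Gamma)) : \p_t\bh\in L^4(0,T;\bH^{\frac12}(\Gamma))\big\}.
\]
This space is continuously embedded in the trace space of finite energy directors,
\[
\cU_1=\bH^{\frac32,\frac34}(\Sigma)=L^2(0,T;\bH^{\frac32}(\Gamma))\cap H^{\frac34}(0,T;\bL^2(\Gamma)).
\]
We prove the three main results of \cite{CRW} (Theorems 3.1, 4.1, 5.1 and 6.1 there), allowing controls in $\cU_1$:
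\begin{itemize}
\item[(1)] problem (\textbf{CP}) has a solution (Theorem \ref{existence});
\item[(2)] the control-to-state operator is Fr\'echet differentiable, and even of class $C^\infty$ (Theorem~\ref{diff});
\item[(3)] optimal controls satisfy a first-order condition (Theorem \ref{nec1}), which can be expressed through the adjoint states (Theorem \ref{nec2}).
\end{itemize}
The question whether controls less regular than those of $\cU$ can be admitted was raised in the introduction of \cite{CRW}.

Some comments on the method are in order. In \cite{CRW}, differentiability is obtained by estimating a Taylor remainder with the help of a stability estimate for strong solutions in $\bH^1\times\bH^2$. That estimate relies on a lower-order stability estimate and on a higher-order energy inequality. The state, the linearized state and the adjoint state each have their own approximation scheme and a priori bounds.

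Our starting point is that $\bv$ and $\nabla\bd$ belong to $\bL^4(Q)$ as soon as the energy and its dissipation are finite. The system is therefore a polynomial equation on the energy space, and the inverse function theorem applies there. No stability estimate in higher norms and no remainder estimate is needed. The same $\bL^4$ bound shows that the equations for a difference of solutions, for the linearized state, for the adjoint state and for the higher derivatives all satisfy the hypothesis of a single lemma (Lemma \ref{key}). It also shows that the adjoint director solves a heat equation with right-hand side in $\bL^{4/3}(Q)$, so that the optimality condition follows from Green's formula. Higher regularity of the state enters the optimality condition at one point only, to check that $\bv(T)\in\bH^1_0(\Omega)$ when $\beta_3>0$.

The general tools are well known. Kuksin \cite{K} treated nonlinear parabolic problems as diffeomorphisms of function spaces, and the implicit function theorem is a standard way to differentiate control-to-state operators in fluid mechanics (see, e.g., \cite{VW}). The exponent $4/3$ already occurs for the adjoint Navier--Stokes equations in \cite{HK}. The cancellation in the energy estimate is that of \cite{LL}, the use of liftings follows \cite{B,CGR,GW,CRW}, and the adjoint system is the one found in \cite{CRW}. We quote no result about \eqref{s1}--\eqref{s4}. The only parabolic results we quote concern the linear heat and Stokes equations.

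One assertion of \cite{CRW} has to be modified. It is claimed there that $\bd\in L^2(0,T;\bH^3(\Omega))$ whenever $\bh\in\cU$ and the initial data are regular and compatible. This can fail, even for an optimal control (Proposition \ref{counter}). The obstruction comes from the linear heat equation. Theorem \ref{strong} shows that the state is a strong solution, and that the claimed regularity does hold for $\bv$ and for $\bd$ minus the solution of the heat equation with the same data.

Section 2 contains the linear tools and the well-posedness statements. Results (1), (2) and (3) are proved in Sections 3, 4 and 5. The Appendix contains the construction of the state, the proof of its regularity, and the counterexample.

\section{Preliminaries}

\subsection{Function spaces and the heat equation}

Boldface indicates vector-valued functions, and spaces are taken over $\Omega$ unless another domain is shown. Let $\bH$ and $\bV$ be the closures of the solenoidal test fields in $\bL^2$ and $\bH^1_0$. Let $\mathbb{P}$ be the orthogonal projection of $\bL^2$ onto $\bH$, and let $S=-\mathbb{P}\Delta$ be the Stokes operator, with domain $\bH^2\cap\bV$. We use freely elliptic regularity, the Sobolev and trace theorems, the Aubin--Lions lemma, and Ladyzhenskaya's inequality
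\begin{equation}\label{lady}
\|w\|_{L^4}^2\le C\|w\|_{L^2}\|w\|_{H^1};
\end{equation}
see \cite{LM,Te}. Set
\begin{align*}
\bW^{2,1}_r&=L^r(0,T;\bW^{2,r})\cap W^{1,r}(0,T;\bL^r),&
\cH_1&=\big[L^2(0,T;\bV)\cap H^1(0,T;\bV')\big]\times\bW^{2,1}_2,\\
\cD&=L^2(0,T;\bH^3)\cap H^1(0,T;\bH^1),&
\cH&=\big[L^2(0,T;D(S))\cap H^1(0,T;\bH)\big]\times\cD.
\end{align*}
Then $\cH_1\hookrightarrow C([0,T];\bH\times\bH^1)$ and $\cH\hookrightarrow C([0,T];\bV\times\bH^2)$. By \eqref{lady}, $\cD\hookrightarrow L^4(0,T;\bW^{2,4})$.

The following is the classical $L^r$ theory of the heat equation, see \cite[Ch.~II, Lemma 3.4 and Ch.~IV, Theorem 9.1]{LSU} or \cite{DHP}.

\begin{lemma}\label{heat}
Let $r\in\{\frac43,2,4\}$. Then $\bW^{2,1}_r\hookrightarrow C([0,T];\bW^{2-\frac2r,r})$, and $\bu\mapsto(\p_t\bu-\Delta\bu,\bu|_\Sigma,\bu(0))$ is an isomorphism of $\bW^{2,1}_r$ onto the space of triples
\[
(\bg,\bh,\bu_0)\in\bL^r(Q)\times\bW_r^{2-\frac1r,1-\frac1{2r}}(\Sigma)\times\bW^{2-\frac2r,r}
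\]
which, if $r>\frac32$, satisfy $\bh(0)=\bu_0|_\Gamma$. For $r=2$ the last two factors are $\cU_1$ and $\bH^1$.
\end{lemma}

\subsection{A lemma on evolution equations}

Let $A=(S,-\Delta_D)$, where $\Delta_D$ is the Dirichlet Laplacian. Let $X^{a,b}=D(S^{a/2})\times D((-\Delta_D)^{b/2})$, with the Hilbert norm defined by these powers. Once $(a,b)$ is chosen, we write
\begin{gather*}
X=X^{a,b},\qquad X_\pm=X^{a\pm1,b\pm1},\qquad \WW_{a,b}=L^2(0,T;X_+)\cap H^1(0,T;X_-),\\
[z]_{a,b}=\|z_1\|_{\bW^{a,4}}+\|z_2\|_{\bW^{b,4}}\quad\text{for }z=(z_1,z_2).
\end{gather*}
Three choices will occur:
\[
\begin{array}{c|c|c|l}
(a,b)&X&X_-&\text{used for}\\ \hline
(0,1)&\bH\times\bH^1_0&\bV'\times\bL^2&\text{the state and its linearization}\\
(1,0)&\bV\times\bL^2&\bH\times\bH^{-1}&\text{the adjoint state}\\
(1,2)&\bV\times(\bH^2\cap\bH^1_0)&\bH\times\bH^1_0&\text{regularity of the state}
\end{array}
\]
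In each case $\WW_{a,b}\hookrightarrow C([0,T];X)$, and \eqref{lady} gives
\begin{equation}\label{interp}
[z]_{a,b}^2\le C\|z\|_X\|z\|_{X_+},\qquad z\in X_+.
\end{equation}

\begin{lemma}\label{key}
Let $(a,b)$ be one of these pairs, and let $0\le k\in L^4(0,T)$.

(1) If $z\in\WW_{a,b}$, $g\in L^2(0,T)$ and $\|\p_tz+Az\|_{X_-}\le k[z]_{a,b}+g$ a.e.\ in $(0,T)$, then
\[
\|z\|_{\WW_{a,b}}\le C\big(\|z(0)\|_X+\|g\|_{L^2(0,T)}\big),
\]
where $C$ depends only on $\Omega$, $T$ and a bound for $\|k\|_{L^4(0,T)}$.

(2) If $B:\WW_{a,b}\to L^2(0,T;X_-)$ is linear and $\|Bz\|_{X_-}\le k[z]_{a,b}$ a.e.\ in $(0,T)$ for every $z$, then $z\mapsto(\p_tz+Az+Bz,z(0))$ is an isomorphism of $\WW_{a,b}$ onto $L^2(0,T;X_-)\times X$.
\end{lemma}

\begin{proof}
(1) By \eqref{interp} and Young's inequality,
\[
\frac12\frac{d}{dt}\|z\|_X^2+\|z\|_{X_+}^2\le(k[z]_{a,b}+g)\|z\|_{X_+}\le\frac12\|z\|_{X_+}^2+Ck^4\|z\|_X^2+g^2.
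\]
Gronwall's lemma bounds $z$ in $L^\infty(0,T;X)\cap L^2(0,T;X_+)$. Then \eqref{interp} bounds $[z]_{a,b}$ in $L^4(0,T)$, and the hypothesis bounds $\p_tz$ in $L^2(0,T;X_-)$.

(2) By (1), the bounded operators $L_\theta z=(\p_tz+Az+\theta Bz,z(0))$ satisfy $\|z\|_{\WW_{a,b}}\le C\|L_\theta z\|$ uniformly in $\theta\in[0,1]$. Expansion in eigenfunctions of $A$ shows that $L_0$ is onto. By the method of continuity \cite[Theorem 5.2]{GT}, so is $L_1$.
\end{proof}

\subsection{Solvability of the state problem}

For $y=(\bv,\bd)\in\bL^4\times\bW^{1,4}$ define
\begin{align*}
N(y)&=\big(\nabla\cdot(\bv\otimes\bv+\nabla\bd\odot\nabla\bd),\ \bv\cdot\nabla\bd+\bff(\bd)\big)\in\bV'\times\bL^2,\\
\kappa(y)&=1+\|\bv\|_{\bL^4}+\|\bd\|_{\bW^{1,4}}+\|\bd\|_{\bH^1}^2.
\end{align*}
Since $\bH^1\hookrightarrow\bL^8$, we have $\|\bff'(\bd)\|_{\bL^4}\le C(1+\|\bd\|_{\bH^1}^2)$. H\"older's inequality therefore gives
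\begin{equation}\label{N1}
\|N'(y)z\|_{\bV'\times\bL^2}\le C\kappa(y)[z]_{0,1}.
\end{equation}
As $\kappa$ is convex, integration along a segment yields
\begin{equation}\label{N2}
\|N(y_1)-N(y_2)\|_{\bV'\times\bL^2}\le C\big(\kappa(y_1)+\kappa(y_2)\big)[y_1-y_2]_{0,1}.
\end{equation}
By \eqref{lady}, $\kappa(y)$ stays bounded in $L^4(0,T)$ when $y$ stays bounded in $L^\infty(0,T;\bH\times\bH^1)\cap L^2(0,T;\bV\times\bH^2)$. In particular, $\kappa(y)\in L^4(0,T)$ for $y\in\cH_1$.

\begin{lemma}\label{poly}
The map $N:\cH_1\to L^2(0,T;\bV'\times\bL^2)$ is a continuous polynomial, and it is weakly sequentially continuous.
\end{lemma}

\begin{proof}
The norm of $\cH_1$ controls $\bv,\nabla\bd$ in $\bL^4(Q)$ and $\bd$ in $\bL^6(Q)$. Hence $\bv\otimes\bv$, $\nabla\bd\odot\nabla\bd$, $\bv\cdot\nabla\bd$ and $|\bd|^2\bd$ come from bounded multilinear maps into $\bL^2(Q)$. If $y_j\rightharpoonup y$ in $\cH_1$, then $\bv_j,\bd_j,\nabla\bd_j$ converge strongly in $\bL^2(Q)$ by the Aubin--Lions lemma. The four products thus converge in measure. Being bounded in $\bL^2(Q)$, they converge weakly there.
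\end{proof}

A \emph{weak solution} of \eqref{s1}--\eqref{s4} is a pair $y=(\bv,\bd)\in\cH_1$ such that
\begin{equation}\label{Phi}
\Phi(y):=\big(\p_ty+(S\bv,-\Delta\bd)+N(y),\ \bd|_\Sigma,\ y(0)\big)=\big(0,\ \bh,\ (\bv_0,\bd_0)\big).
\end{equation}

\begin{theorem}[Weak solutions]\label{weak}
Let $(\bv_0,\bd_0)\in\bH\times\bH^1$, $\bh\in\cU_1$ and $\bh(0)=\bd_0|_\Gamma$. Then \eqref{s1}--\eqref{s4} has exactly one weak solution. It stays bounded in $\cH_1$ when the data stay bounded.
\end{theorem}

\begin{proof}
The difference of two solutions lies in $\WW_{0,1}$ and vanishes at $t=0$. By \eqref{N2} it satisfies the hypothesis of Lemma \ref{key}(1) with $g=0$, so it is zero. Existence and the bound are proved in Section \ref{appweak}.
\end{proof}

The next result is proved in Section \ref{appstrong}.

\begin{theorem}[Strong solutions]\label{strong}
Suppose in addition that $(\bv_0,\bd_0)\in\bV\times\bH^2$ and $\bh\in\cU$. Let $\bd_P$ solve
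\begin{equation}\label{dP}
\p_t\bd_P=\Delta\bd_P,\qquad \bd_P|_\Sigma=\bh,\qquad \bd_P(0)=\bd_0.
\end{equation}
Then $\bd_P\in\bW^{2,1}_4$ and $(\bv,\bd-\bd_P)\in\cH$. In particular, $\bv\in C([0,T];\bV)$, and \eqref{s1}--\eqref{s2} hold almost everywhere with every term in $\bL^2(Q)$.
\end{theorem}

\section{Existence of an Optimal Boundary Control}

\subsection{Admissible sets and the control-to-state operator}

From now on $(\bv_0,\bd_0)\in\bH\times\bH^1$ is fixed. Let $\wt\cU_1$ and $\wt\cU$ be the closed affine subspaces of $\cU_1$ and $\cU$ defined by $\bh(0)=\bd_0|_\Gamma$. Theorem \ref{weak} defines the \emph{control-to-state operator}
\[
\cS:\wt\cU_1\to\cH_1,\qquad \cS(\bh)=(\bv,\bd).
\]
Our assumption on the admissible set is
\begin{itemize}
\item[(A3)] $\Uad$ is a nonempty, bounded, closed and convex subset of $\wt\cU_1$.
\end{itemize}

\begin{remark}\label{setting}
The setting of \cite{CRW} is $(\bv_0,\bd_0)\in\bV\times\bH^2$ and
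\[
\Uad=\big\{\bh\in\wt\cU : \|\bh\|_{L^2(0,T;\bH^{5/2}(\Gamma))}\le M,\ \|\p_t\bh\|_{L^4(0,T;\bH^{1/2}(\Gamma))}\le M\big\},
\]
where $M$ is taken large in order that this set be nonempty. The set is bounded, closed and convex in the reflexive space $\cU$. It is therefore weakly compact in $\cU$, hence in $\cU_1$, and (A3) holds. In this setting every admissible state is a strong solution by Theorem \ref{strong}.
\end{remark}

\subsection{Existence of a minimizer}

\begin{theorem}\label{existence}
Under (A1)--(A3), problem (\textbf{CP}) has a solution.
\end{theorem}

\begin{proof}
Let $\bh_j$ be a minimizing sequence. By (A3) and Theorem \ref{weak}, a subsequence satisfies $\bh_j\rightharpoonup\bh^\sharp\in\Uad$ in $\cU_1$ and $\cS(\bh_j)\rightharpoonup y$ in $\cH_1$. Lemma \ref{poly} allows us to pass to the limit in \eqref{Phi}, so $y=\cS(\bh^\sharp)$. The functional $\cJ$ is convex and continuous on $\cH_1\times\cU_1$, hence weakly lower semicontinuous. Thus $\bh^\sharp$ is optimal.
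\end{proof}

\section{Smoothness of the Control-to-State Operator}

The linearization of \eqref{s1}--\eqref{s4} at a state $(\bv,\bd)$ in a direction $\bxi$ is
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\p_t\bom+S\bom+\nabla\cdot(\bv\otimes\bom+\bom\otimes\bv+\nabla\bd\odot\nabla\bphi+\nabla\bphi\odot\nabla\bd)=\bo\quad\text{in }\bV',\\
&\p_t\bphi-\Delta\bphi+\bv\cdot\nabla\bphi+\bom\cdot\nabla\bd+\bff'(\bd)\bphi=\bo,\\
&\bphi|_\Sigma=\bxi,\qquad \bom(0)=\bo,\qquad \bphi(0)=\bo.
\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{diff}
The operator $\cS:\wt\cU_1\to\cH_1$ is of class $C^\infty$. If $(\bv,\bd)=\cS(\bh)$, $\bxi\in\cU_1$ and $\bxi(0)=\bo$, then $\cS'(\bh)\bxi$ is the unique solution $(\bom,\bphi)\in\cH_1$ of \eqref{lin}.
\end{theorem}

\begin{proof}
Let $\mathcal{Y}$ be the Banach space of all
\[
(g,\bxi,(\bom_0,\bphi_0))\in L^2(0,T;\bV'\times\bL^2)\times\cU_1\times(\bH\times\bH^1)\quad\text{with}\quad\bxi(0)=\bphi_0|_\Gamma.
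\]
By Lemmas \ref{heat} and \ref{poly}, $\Phi:\cH_1\to\mathcal{Y}$ is a continuous polynomial. Fix $y=\cS(\bh)$ and an element of $\mathcal{Y}$. Let $\be\in\bW^{2,1}_2$ solve $\p_t\be=\Delta\be$ with boundary value $\bxi$ and initial value $\bphi_0$. Then $\Phi'(y)$ maps $z+(\bo,\be)$ to the given element if and only if
\[
z\in\WW_{0,1},\qquad \p_tz+Az+N'(y)z=g-N'(y)(\bo,\be),\qquad z(0)=(\bom_0,\bo).
\]
By \eqref{N1} and Lemma \ref{key}(2), there is exactly one such $z$. So $\Phi'(y)$ is an isomorphism, and $\Phi$ has a $C^\infty$ local inverse at $y$. By uniqueness of weak solutions, $\cS(\cdot)=\Phi^{-1}(0,\cdot\,,(\bv_0,\bd_0))$ near $\bh$. Differentiation gives $\Phi'(y)\cS'(\bh)\bxi=(0,\bxi,0)$, which is \eqref{lin}.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{CRW}, $\cS$ is viewed as a map from $\wt\cU$ to $C([0,T];\bH\times\bH^1)\cap L^2(0,T;\bH^1\times\bH^2)$. That result follows because $\cU\hookrightarrow\cU_1$ and $\cH_1$ is continuously embedded in this target space.
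\end{remark}

\section{First-order Optimality Conditions}

Throughout this section (A1)--(A3) hold, $\bh^\sharp$ is an optimal control, and $y=(\bv,\bd)=\cS(\bh^\sharp)$.

\subsection{The condition via linearized states}

\begin{theorem}\label{nec1}
For $\bh\in\Uad$, let $(\bom,\bphi)$ solve \eqref{lin} with $\bxi=\bh-\bh^\sharp$. Then
\begin{align}
&\beta_1\int_Q(\bv-\bv_Q)\cdot\bom+\beta_2\int_Q(\bd-\bd_Q)\cdot\bphi+\beta_3\int_\Omega(\bv(T)-\bv_\Omega)\cdot\bom(T)\nonumber\\
&\qquad+\beta_4\int_\Omega(\bd(T)-\bd_\Omega)\cdot\bphi(T)+\gamma\int_\Sigma\bh^\sharp\cdot\bxi\ge0.\label{VI1}
\end{align}
\end{theorem}

\begin{proof}
By Theorem \ref{diff}, the left-hand side is the derivative of $\theta\mapsto\cJ(\cS(\bh^\sharp+\theta\bxi),\bh^\sharp+\theta\bxi)$ at $\theta=0$. Since $\Uad$ is convex, this function attains its minimum over $[0,1]$ at $0$.
\end{proof}

\subsection{The adjoint system}

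Write $D\bp=\nabla\bp+(\nabla\bp)^\tr$ and $G=(\nabla\bd)D\bp$, and take divergences of matrices row by row. The adjoint system of \cite{CRW} is
\begin{align}
&\p_t\bp+\Delta\bp+\nabla\wt P+\bv\cdot\nabla\bp-(\nabla\bv)^\tr\bp-(\nabla\bd)^\tr\bq+\beta_1(\bv-\bv_Q)=\bo,\qquad\nabla\cdot\bp=0,\label{a1}\\
&\p_t\bq+\Delta\bq+\bv\cdot\nabla\bq-\bff'(\bd)\bq-\nabla\cdot G+\beta_2(\bd-\bd_Q)=\bo,\label{a2}\\
&\bp|_\Sigma=\bo,\quad\bq|_\Sigma=\bo,\quad\bp(T)=\beta_3(\bv(T)-\bv_\Omega),\quad\bq(T)=\beta_4(\bd(T)-\bd_\Omega).\label{a3}
\end{align}
Since $\bv\cdot\nabla\bp-(\nabla\bv)^\tr\bp=(D\bp)\bv-\nabla(\bv\cdot\bp)$, eliminating the pressure turns \eqref{a1} into
\begin{equation}\label{a4}
\p_t\bp-S\bp+\mathbb{P}\big[(D\bp)\bv-(\nabla\bd)^\tr\bq\big]+\beta_1(\bv-\bv_Q)=\bo.
\end{equation}
We shall assume that
\begin{equation}\label{term}
\beta_3(\bv(T)-\bv_\Omega)\in\bV,\qquad\beta_4\bd_\Omega\in\bH^1.
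\end{equation}

\begin{proposition}\label{adj}
If \eqref{term} holds, then \eqref{a1}--\eqref{a3} has a unique solution $(\bp,\bq)\in\WW_{1,0}$. Moreover, $\bq\in\bW^{2,1}_{4/3}$ and $G\in L^{4/3}(0,T;\bW^{1,4/3})$.
\end{proposition}

\begin{proof}
For $z=(\bp,\bq)$ the equations read $-\p_tz+Az+Bz=(\beta_1(\bv-\bv_Q),\beta_2(\bd-\bd_Q))$, where
\[
Bz=\Big(\mathbb{P}\big[(\nabla\bd)^\tr\bq-(D\bp)\bv\big],\ \nabla\cdot(G-\bq\otimes\bv)+\bff'(\bd)\bq\Big).
\]
H\"older's inequality gives $\|Bz\|_{\bH\times\bH^{-1}}\le C\kappa(y)[z]_{1,0}$. Lemma \ref{key}(2), with time reversed, proves the first assertion.

By \eqref{lady}, the functions $\bv,\nabla\bd,\nabla\bp,\bq$ belong to $\bL^4(Q)$, and so does $\bff'(\bd)$. The functions $\nabla^2\bd,\nabla^2\bp,\nabla\bq$ belong to $\bL^2(Q)$. Hence $G\in\bL^2(Q)$, $\nabla G\in\bL^{4/3}(Q)$ and, by \eqref{a2},
\[
\bg:=\p_t\bq+\Delta\bq\in\bL^{4/3}(Q).
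\]
As $\bq(T)\in\bH^1\subset\bW^{1/2,4/3}$, Lemma \ref{heat} provides $\hat\bq\in\bW^{2,1}_{4/3}$ with $\p_t\hat\bq+\Delta\hat\bq=\bg$, $\hat\bq|_\Sigma=\bo$ and $\hat\bq(T)=\bq(T)$. If $-\Delta_D\bm\psi=\mu\bm\psi$, then $c(t)=\int_\Omega(\bq-\hat\bq)\cdot\bm\psi$ satisfies $c'=\mu c$ and $c(T)=0$. Thus $\bq=\hat\bq$.
\end{proof}

\subsection{The condition via adjoint states}

Let $\bn$ be the outer unit normal on $\Gamma$.

\begin{theorem}\label{nec2}
Assume \eqref{term}; in the setting of Remark \ref{setting} it suffices that $\beta_3\bv_\Omega\in\bV$ and $\beta_4\bd_\Omega\in\bH^1$. Let $(\bp,\bq)$ be the adjoint state. Then
\begin{equation}\label{VI2}
\int_\Sigma\Big(\gamma\bh^\sharp-(\nabla\bq)\bn+(\nabla\bd)\big(\nabla\bp+(\nabla\bp)^\tr\big)\bn\Big)\cdot(\bh-\bh^\sharp)\,dS\,dt\ge0\qquad\forall\,\bh\in\Uad,
\end{equation}
and each of the three terms is integrable on $\Sigma$.
\end{theorem}

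\begin{proof}
In the setting of Remark \ref{setting}, Theorem \ref{strong} gives $\bv(T)\in\bV$, which justifies the first sentence.

Let $\bxi=\bh-\bh^\sharp$ and $(\bom,\bphi)=\cS'(\bh^\sharp)\bxi$. By Proposition \ref{adj}, the traces of $G$ and $\nabla\bq$ belong to $\bL^{4/3}(\Sigma)$. Since $\bW^{2,1}_2\hookrightarrow C([0,T];\bH^1)$, the norm of $\bW^{2,1}_2$ controls a function in $\bL^4(Q)$ and its trace in $\bL^4(\Sigma)$. In particular $\bxi=\bphi|_\Sigma\in\bL^4(\Sigma)$, which proves integrability. Put
\[
\bq_1=(G-\nabla\bq)\bn,\qquad R=\int_Q\big[G:\nabla\bphi+(\bom\cdot\nabla\bd)\cdot\bq\big].
\]

Test the first equation of \eqref{lin} with $\bp$, test \eqref{a4} with $\bom$, and add. In view of
\[
(\bv\otimes\bom+\bom\otimes\bv+\nabla\bd\odot\nabla\bphi+\nabla\bphi\odot\nabla\bd):\nabla\bp=(D\bp)\bv\cdot\bom+G:\nabla\bphi,
\]
the result is
\begin{equation}\label{dual1}
\beta_1\int_Q(\bv-\bv_Q)\cdot\bom+\int_\Omega\bp(T)\cdot\bom(T)=R.
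\end{equation}
Next, since $\bq|_\Sigma=\bo$, Green's formula gives
\[
\int_Q\big[(\p_t\bphi-\Delta\bphi)\cdot\bq+(\p_t\bq+\Delta\bq-\nabla\cdot G)\cdot\bphi-G:\nabla\bphi\big]=\Big[\int_\Omega\bq\cdot\bphi\Big]_0^T-\int_\Sigma\bq_1\cdot\bphi.
\]
Indeed, this holds with any function of $C^\infty(\overline Q)$ in place of $\bphi$, and it extends to $\bW^{2,1}_2$ by density and the $\bL^4$ bounds above. Insert the second equation of \eqref{lin} and \eqref{a2}. The terms with $\bff'(\bd)$ cancel because this matrix is symmetric, and the transport terms add up to $-\int_Q\bv\cdot\nabla(\bphi\cdot\bq)=0$. We are left with
\begin{equation}\label{dual2}
\beta_2\int_Q(\bd-\bd_Q)\cdot\bphi+\int_\Omega\bq(T)\cdot\bphi(T)=-R+\int_\Sigma\bq_1\cdot\bxi.
\end{equation}
By \eqref{a3}, \eqref{dual1} and \eqref{dual2}, the first four terms of \eqref{VI1} add up to $\int_\Sigma\bq_1\cdot\bxi$. This proves \eqref{VI2}.
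\end{proof}

\begin{remark}
Theorem \ref{nec2} contains \cite[Theorem 6.1]{CRW}, where it is also assumed that $\bq(T)\in\bH^1_0$. Under the hypotheses of that theorem, the further regularity stated in \cite[Proposition 6.1]{CRW} is easily recovered, although we do not use it. Theorem \ref{strong} gives $\nabla\bv,\nabla^2\bd\in\bL^4(Q)$ and $\bv,\nabla\bd\in L^\infty(0,T;\bL^r)$ for all $r<\infty$. Hence $\nabla\wt P\in\bL^2(Q)$, and $\bg\in L^2(0,T;\bL^{2/(2-s)})\subset L^2(0,T;\bH^{s-1})$ for $\frac12<s<1$. Expansion in eigenfunctions then yields $\bq\in C([0,T];\bH^s)\cap L^2(0,T;\bH^{1+s})\cap H^1(0,T;\bH^{s-1})$.
\end{remark}

\section{Appendix}

\subsection{Proof of Theorem \ref{weak}: the energy estimate}\label{appweak}

Fix any lifting $\be\in\bW^{2,1}_2$ with $\be|_\Sigma=\bh$ and $\be(0)=\bd_0$. By Lemma \ref{heat} there is one whose norm is bounded in terms of the data. Below, constants depend only on $\Omega$, $T$ and bounds for $\|\be\|_{\bW^{2,1}_2}$ and $\|\bv_0\|_{\bL^2}$. We take $(a,b)=(0,1)$. For $z=(\bv,\bd-\be)\in\WW_{0,1}$, problem \eqref{Phi} becomes
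\[
\p_tz+Az+F(z)=0,\quad z(0)=(\bv_0,\bo),\qquad F(z):=N(z+(\bo,\be))+(\bo,\p_t\be-\Delta\be).
\]
Let $\Pi_m$ project the two components onto the spans of the first $m$ eigenfunctions of $S$ and $-\Delta_D$. It is an orthogonal projection in every $X^{a,b}$. The Galerkin system
\begin{equation}\label{gal}
\p_tz_m+Az_m+\Pi_mF(z_m)=0,\qquad z_m(0)=\Pi_m(\bv_0,\bo)
\end{equation}
is a polynomial ODE in the range of $\Pi_m$ with coefficients in $L^2(0,T)$, so it has a local solution.

To estimate it, we drop the index and write $z=(\bv,\bu)$, $\bd=\bu+\be$. Test \eqref{gal} with $(\bv,-\Delta\bu)$. Using $\nabla\cdot(\nabla\bd\odot\nabla\bd)=\frac12\nabla|\nabla\bd|^2+(\nabla\bd)^\tr\Delta\bd$ and $\int_\Omega(\bv\cdot\nabla\bv)\cdot\bv=0$, we obtain
\begin{align*}
\frac12\frac{d}{dt}\|z\|_X^2+\|z\|_{X_+}^2
={}&-\int_\Omega(\bv\cdot\nabla\bd)\cdot\Delta\be+\int_\Omega(\bff(\bd)-\bff(\be))\cdot\Delta\bu\\
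&+\int_\Omega(\bff(\be)+\p_t\be-\Delta\be)\cdot\Delta\bu=:I_1+I_2+I_3.
\end{align*}
Let $\rho=1+\|\be\|_{\bH^2}+\|\p_t\be\|_{\bL^2}\in L^2(0,T)$. From $\|\be\|_{\bH^1}\le C$, \eqref{lady} and the inequality
\begin{equation}\label{fH1}
\|\bff(\bw)\|_{\bH^1}\le C(1+\|\bw\|_{\bH^1}^2)\|\bw\|_{\bW^{1,4}},
\end{equation}
we get $\|\nabla\be\|_{\bL^4}^2+\|\bff(\be)\|_{\bH^1}\le C\rho$ and $\|\bd\|_{\bH^1}\le C(1+\|z\|_X)$. Thus, by \eqref{interp},
\[
I_1+I_3\le C\rho\big([z]_{0,1}^2+\|\nabla\be\|_{\bL^4}^2+\|z\|_{X_+}\big)\le\frac12\|z\|_{X_+}^2+C\rho^2(1+\|z\|_X^2).
\]
The symmetric matrix $K=\bff'(\bd)+I=|\bd|^2I+2\bd\otimes\bd$ satisfies $0\le K\le3|\bd|^2I$. Completing the square gives $-K(\p_i\bu+\p_i\be)\cdot\p_i\bu\le\frac14K\p_i\be\cdot\p_i\be$. Since $\bff(\bd)-\bff(\be)$ vanishes on $\Gamma$, we may integrate by parts in $I_2$ and find
\[
I_2\le\frac34\int_\Omega|\bd|^2|\nabla\be|^2+\int_\Omega\nabla(\bd+\bff(\be)):\nabla\bu\le C\rho^2(1+\|z\|_X^2).
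\]

By Gronwall's lemma, $z_m$ exists on $[0,T]$ and is bounded in $L^\infty(0,T;X)\cap L^2(0,T;X_+)$. Consequently,
\begin{equation}\label{km}
\kappa_m:=\kappa(z_m+(\bo,\be))\quad\text{is bounded in }L^4(0,T).
\end{equation}
By \eqref{N2} with $y_2=0$, we have $\|F(z_m)\|_{X_-}\le C(\kappa_m^2+\rho)$. So $z_m$ is bounded in $\WW_{0,1}$, and a subsequence converges weakly to some $z$. Lemma \ref{poly} allows us to pass to the limit in \eqref{gal}, tested with any fixed eigenfunction. Hence $z+(\bo,\be)$ is a weak solution with the asserted bound. \qed

\subsection{Proof of Theorem \ref{strong}: regularity}\label{appstrong}

We choose the lifting so that the second component of $F$ vanishes on $\Gamma$, and then apply Lemma~\ref{key} to \eqref{gal}.

\emph{Step 1. The lifting.} The harmonic extension of $\bh$ belongs to $\cD\cap W^{1,4}(0,T;\bH^1)\subset\bW^{2,1}_4$, and $\bd_0\in\bH^2\subset\bW^{3/2,4}$. Lemma \ref{heat} gives $\bd_P\in\bW^{2,1}_4\subset\bL^\infty(Q)$, whence $\bff(\bd_P)\in\bH^1(Q)$. Let $\bw\in L^2(0,T;\bH^1_0)\cap H^1(0,T;\bH^{-1})$ solve
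\[
\p_t\bw-\Delta\bw=-\p_t\bff(\bd_P),\qquad\bw(0)=-\bff(\bd_0).
\]
Then $\be_1(t)=\int_0^t\bw$ has zero boundary and initial values, and $\Delta\be_1=\p_t\be_1+\bff(\bd_P)\in L^2(0,T;\bH^1)$. By elliptic regularity, $\be_1\in\cD$. The lifting $\be=\bd_P+\be_1$ therefore satisfies
\[
\nabla^2\be\in\bL^4(Q),\qquad\p_t\be-\Delta\be=-\bff(\bd_P).
\]

\emph{Step 2. The estimate.} With this lifting and $(\bv,\bd)=z_m+(\bo,\be)$, we have for a.e.\ $t$
\[
F(z_m)=\big(\mathbb{P}\,\nabla\cdot(\bv\otimes\bv+\nabla\bd\odot\nabla\bd),\ \bv\cdot\nabla\bd+\bff(\bd)-\bff(\bd_P)\big)\in\bH\times\bH^1_0.
\]
The product rule and \eqref{fH1} give
\begin{align*}
\|F(z_m)\|_{\bH\times\bH^1_0}
&\le C\kappa_m\big(\|\nabla\bv\|_{\bL^4}+\|\nabla^2\bd\|_{\bL^4}\big)+C\kappa_m^2+\|\bff(\bd_P)\|_{\bH^1}\\
&\le C\kappa_m[z_m]_{1,2}+C\big(\kappa_m^2+\|\nabla^2\be\|_{\bL^4}^2+\|\bff(\bd_P)\|_{\bH^1}\big).
\end{align*}
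By \eqref{km}, the last bracket is bounded in $L^2(0,T)$. Also $z_m(0)$ is bounded in $X^{1,2}$, because $\bv_0\in\bV$. Lemma \ref{key}(1) now bounds $z_m$ in $\WW_{1,2}\subset\cH$, so the limit $z$ lies in $\cH$. For the unique weak solution we conclude that $(\bv,\bd-\bd_P)=z+(\bo,\be_1)\in\cH$. In particular $\nabla\bv,\nabla^2\bd\in\bL^4(Q)$, so the nonlinear terms of \eqref{s1}--\eqref{s2} are in $\bL^2(Q)$. The Helmholtz decomposition provides $\nabla P\in\bL^2(Q)$. \qed

\subsection{The term $\bd_P$ in Theorem \ref{strong} cannot be omitted}

The following result is not used above. It shows that the assertion $\cS(\wt\cU)\subset\cH$ in \cite[Theorem~2.2]{CRW} needs a stronger hypothesis on $\bh$. For comparison, the strong solutions of \cite{LWZZ} are constructed for boundary data in $\bH^{\frac52,\frac54}(\Sigma)$.

\begin{proposition}\label{counter}
Let $(\bv_0,\bd_0)\in\bV\times\bH^2$ and $\wt\cU\ne\emptyset$. There is $\bh\in\wt\cU$ whose director $\bd$ does not belong to $L^2(0,T;\bH^3)$. For large $M$ and a suitable cost functional, $\bh$ is the only optimal control in the setting of Remark \ref{setting}.
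\end{proposition}

\begin{proof}
For $\bxi\in\cU$ with $\bxi(0)=\bo$, let $E\bxi$ solve \eqref{dP} with boundary value $\bxi$ and initial value zero. Suppose that the first assertion fails. Taking differences in Theorem \ref{strong}, we see that $E$ takes values in $L^2(0,T;\bH^3)$. By the closed graph theorem it is bounded into this space.

Fix a unit vector $\mathbf{a}$. The functions $\bxi_j=j^{-1}\sin(jt)\mathbf{a}$ are bounded in $\cU$. Hence $\bw_j=\p_tE\bxi_j=\Delta E\bxi_j$ is bounded in $L^2(0,T;\bH^1)$, and $\p_t\bw_j=\Delta\bw_j$ is bounded in $L^2(0,T;\bH^{-1})$. By the Aubin--Lions lemma, a subsequence converges in $L^2(0,T;\bH^{3/4})$, so its traces converge in $\bL^2(\Sigma)$. But these traces are $\cos(jt)\mathbf{a}$, a contradiction.

For the second assertion take $\beta_2=1$, $\bd_Q=\bd$ and all other weights zero. The cost vanishes exactly when the director is $\bd$, that is, when the control is $\bh$.
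\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{B} S. Bosia, Well-posedness and long term behavior of a simplified Ericksen--Leslie non-autonomous system for nematic liquid crystal flows, Commun. Pure Appl. Anal. 11 (2012), 407--441.

\bibitem{CRW} C. Cavaterra, E. Rocca and H. Wu, Optimal boundary control of a simplified Ericksen--Leslie system for nematic liquid crystal flows in $2D$, Arch. Ration. Mech. Anal. 224 (2017), 1037--1086. Statements and numbering are quoted from arXiv:1609.03861.

\bibitem{CGR} B. Climent-Ezquerra, F. Guill\'en-Gonz\'alez and M. Rojas-Medar, Reproductivity for a nematic liquid crystal model, Z. Angew. Math. Phys. 57 (2006), 984--998.

\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, Math. Z. 257 (2007), 193--224.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

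\bibitem{GW} M. Grasselli and H. Wu, Long-time behavior for a hydrodynamic model on nematic liquid crystal flows with asymptotic stabilizing boundary condition and external force, SIAM J. Math. Anal. 45 (2013), 965--1002.

\bibitem{HK} M. Hinze and K. Kunisch, Second order methods for optimal control of time-dependent fluid flow, SIAM J. Control Optim. 40 (2001), 925--946.

\bibitem{K} S. B. Kuksin, Diffeomorphisms of function spaces corresponding to quasilinear parabolic equations, Math. USSR-Sb. 45 (1983), 359--378.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{Lin} F.-H. Lin, Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena, Comm. Pure Appl. Math. 42 (1989), 789--814.

\bibitem{LL} F.-H. Lin and C. Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, Comm. Pure Appl. Math. 48 (1995), 501--537.

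\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vols. I, II, Springer, Berlin, 1972.

\bibitem{Liu} Q. Liu, Optimal distributed control of a 2D simplified Ericksen--Leslie system for the nematic liquid crystal flows, Nonlinear Anal. Real World Appl. 51 (2020), 103014.

\bibitem{LWZZ} Q. Liu, C. Wang, X. Zhang and J. Zhou, On optimal boundary control of Ericksen--Leslie system in dimension two, arXiv:1811.03512.

\bibitem{RT} A. Roy and T. Takahashi, Controlling a nematic liquid crystal flow through its director field, arXiv:2612.38575.

\bibitem{SW} T. M. Surowiec and S. W. Walker, Optimal control of the Landau--de Gennes model of nematic liquid crystals, SIAM J. Control Optim. 61 (2023), 2546--2570.

\bibitem{Te} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, Providence, 2001.

\bibitem{VW} B. Vexler and J. Wagner, Optimal control of the Navier--Stokes equations via pressure boundary conditions, arXiv:2501.04548.

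\end{thebibliography}

\end{document}
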